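\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm-nn}{Theorem}
\newtheorem*{cor-nn}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PHom}{PHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\md}{mod}
\newcommand{\kk}{\Bbbk}
\newcommand{\ox}{\otimes}
\newcommand{\ds}{\oplus}
\newcommand{\Ds}{\bigoplus}
\newcommand{\La}{\Lambda}

\begin{document}

\title[Connected sums and stable equivalences]{Connected sums along modules and stable equivalences of Morita type}
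\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a symmetric algebra over a field. We define connected sums of $C$ along a family of modules between which no nonzero homomorphism factors through a projective module. These are again symmetric algebras. We prove that every stable equivalence of Morita type matching two such families extends to the connected sums. Even when the given equivalence is the syzygy functor, the connected sums need not be derived equivalent. In this way every finite-dimensional algebra produces a pair of symmetric algebras that are stably equivalent of Morita type. Over every field we obtain such pairs with non-isomorphic centers, pairs with Cartan forms of different parity, and pairs of local algebras of which one has four generators and the other needs arbitrarily many.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

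Let $\kk$ be an arbitrary field and $D=\Hom_\kk(-,\kk)$. Algebras and modules are finite-dimensional over $\kk$, and modules are left modules.

Stable equivalences of Morita type were introduced by Brou\'e \cite{Br}. By Rickard \cite{Ri91}, derived equivalent self-injective algebras are stably equivalent of Morita type. A basic problem is to understand how much coarser the second relation is. For representation-finite self-injective algebras over an algebraically closed field the two classifications agree, by Asashiba \cite{Asa99}. Brauer graph algebras were classified recently in \cite{LCLX}. The classical pairs of symmetric algebras that separate the two relations are blocks of finite groups with trivial intersection Sylow subgroups. They are distinguished by their centers, as shown by Cliff \cite{Cl} for Suzuki groups and by Bouc and Zimmermann \cite{BZ} for unitary groups. Stable self-equivalences that do not come from derived equivalences are given by endotrivial modules \cite{Li} and by the twists of Dugas \cite{Du}.

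Several constructions transport a given stable equivalence of Morita type to other algebras. Endomorphism algebras are treated in \cite{LX}, and Yoneda algebras and idempotent subalgebras in \cite{CPX}. Asashiba and Pan \cite{AP}, whose paper is our starting point, treat orbit categories and smash products. On the other hand, tensor products and trivial extensions, the two standard ways of making symmetric algebras, do not preserve stable equivalences of Morita type \cite{LZZ17}.

We give a construction of symmetric algebras that does preserve them, and that can turn a derived equivalent pair into a pair that is not derived equivalent. Call a family $X=(X_1,\dots,X_r)$ of modules over a symmetric algebra $C$ \emph{admissible} if no nonzero homomorphism $X_i\to X_j$ factors through a projective module. Let $E_1,\dots,E_r$ be nilpotent algebras with nondegenerate symmetric associative forms. For instance, $E_i=\rad B_i/\soc B_i$ for split local symmetric algebras $B_i\ne\kk$. A symmetrizing form $\tau$ on $C$ makes
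\[
C\#_\tau(X,E)=C\ds\Ds_{i=1}^r\End_\kk(X_i)\ox E_i
\]
a symmetric algebra (Definition \ref{dfn:sum}). When $r=1$, the algebras $C$ and $B_1$ are commutative and local, and $X_1=\kk$, this is a connected sum of Gorenstein rings \cite{AAM}. Our main result is the following (Theorem \ref{thm:main}).

\begin{thm-nn}
Let $C$ and $C'$ be symmetric algebras without semisimple blocks, with admissible families $X$ and $X'$. Suppose that a stable equivalence of Morita type between $C$ and $C'$ sends $X_i$ to $X'_i$ for all $i$. Then for each symmetrizing form $\tau$ on $C$ there is a symmetrizing form $\tau'$ on $C'$ such that $C\#_\tau(X,E)$ and $C'\#_{\tau'}(X',E)$ are stably equivalent of Morita type for every $E$.
\end{thm-nn}

Apply this to the syzygy functor of a trivial extension. For \emph{every} algebra $\La$ we get two symmetric algebras
\[
\La\ds\End_\kk(\La)\ds D\La
\qquad\text{and}\qquad
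\La\ds\End_\kk(D\La)\ds D\La
\]
that are stably equivalent of Morita type. The same holds with projective $\La$-modules and the corresponding injective modules in place of $\La$ and $D\La$ (Corollary \ref{cor:pair}). Differences between the left and right structure of $\La$ then become differences between the two algebras.

\begin{cor-nn}
Over every field there are indecomposable symmetric algebras $A$ and $A'$, stably equivalent of Morita type, of each of the following kinds.
\begin{enumerate}
\item Both are local, $A$ has $4$ generators, and the minimal number of generators of $A'$ is any prescribed integer $\ge5$.
\item The Cartan form of $A$ is odd, that of $A'$ is even, and both have a prescribed split basic algebra as a quotient. There is such a pair of dimensions $17$ and $12$.
\item The centers of $A$ and $A'$ are not isomorphic. There is such a pair of dimensions $20$ and $25$.
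\end{enumerate}
\end{cor-nn}

None of these pairs is derived equivalent. Statement (1) contrasts with Linckelmann's theorem that group algebras of $p$-groups which are stably equivalent of Morita type are isomorphic \cite{Li}. We know of no earlier pair of local algebras with different quivers, and of no earlier pair as in (3) in characteristic zero. See \cite{Pan} for a recent account of the invariants that are preserved.

We do not settle the Auslander--Reiten conjecture, which predicts that stably equivalent algebras have the same number of non-projective simple modules. A connected sum has as many simple modules as $C$. For indecomposable symmetric algebras over an algebraically closed field, the conjecture for equivalences of Morita type amounts to the invariance of the dimension of the center \cite{LZZ12}. Statement (3) shows that in no characteristic can this be strengthened to an isomorphism of centers.

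The proof uses an explicit exact functor, which applies the given equivalence and adds a correction term. In this respect it resembles the functors of Tachikawa and Wakamatsu for trivial extensions \cite{TW}.

Sect.\ 1 collects facts on bimodules and norm maps. Sect.\ 2 introduces connected sums and describes their modules. The functor is constructed in Sect.\ 3 and shown to be a stable equivalence of Morita type in Sect.\ 4. Sect.\ 5 applies the theorem to trivial extensions, and Sect.\ 6 gives the examples.

\section{Preliminaries}

We write $\md C$ for the category of $C$-modules and put $[W,Z]:=\dim_\kk\Hom_C(W,Z)$. The subspace of maps that factor through a projective module is denoted by $\PHom_C(W,Z)$. Unadorned tensor products are over $\kk$.

\subsection{Stable equivalences of Morita type}

Let ${}_{C'}M_C$ and ${}_CN_{C'}$ be bimodules that are projective on each side. They induce a \emph{stable equivalence of Morita type} if
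\[
N\ox_{C'}M\cong C\ds P,\qquad M\ox_CN\cong C'\ds P'
\]
for projective bimodules $P$ and $P'$.

Tensoring a projective bimodule with a bimodule that is projective on each side gives a projective bimodule. Hence the bimodules that are projective on each side form a bicategory, whose $2$-morphisms are bimodule maps modulo those factoring through projective bimodules. We call $M$ \emph{stably invertible} if it is an equivalence in this bicategory.

\begin{lem}\label{lem:inv}
Let $C$ and $C'$ be symmetric algebras without semisimple blocks, and let ${}_{C'}M_C$ be stably invertible. Put $M^*:=\Hom_{C'}(M,C')$. Then the unit $C\to M^*\ox_{C'}M$ is a split monomorphism with projective cokernel, and the counit $M\ox_CM^*\to C'$ is a split epimorphism with projective kernel. In particular, $(M,M^*)$ induces a stable equivalence of Morita type.
\end{lem}

\begin{proof}
The bimodule $M^*\cong DM$ is projective on each side, and it is right adjoint to $M$ in the bicategory above. Since $M$ is an equivalence, the unit and the counit are invertible there. A nonzero projective summand of the bimodule $C$ would give a separable block, so there is none. Therefore the bimodule endomorphisms of $C$ that factor through a projective bimodule lie in the radical of the endomorphism algebra. The same holds for $C'$. It follows that the unit and the counit split. Their complements are stably zero, hence projective.
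\end{proof}

\subsection{Norm maps}

Let $C$ be a symmetric algebra with symmetrizing form $\tau\colon C\to\kk$. For a $C$-module $W$ we identify the $C$-bimodules $\End_\kk(W)$ and $W\ox DW$. Define a bimodule map $\mu_W\colon\End_\kk(W)\to C$ by
\[
\tau(c\,\mu_W(u))=\tr(cu)\qquad(c\in C,\ u\in\End_\kk(W)).
\]
For another module $Z$ we identify $DW\ox_CZ$ with $D\Hom_C(Z,W)$, letting $f\ox z$ be the functional $g\mapsto f(g(z))$. The \emph{norm map} is
\[
\nu_{W,Z}\colon D\Hom_C(Z,W)\to\Hom_C(W,Z),\qquad
\nu_{W,Z}(f\ox z)(x)=\mu_W(x\ox f)z .
\]
If $\tau$ is replaced by $\tau(w\,\cdot)$ for a central unit $w$, then $\mu_W$ and $\nu_{W,Z}$ are multiplied by $w^{-1}$.

\begin{lem}\label{lem:norm}
The map $\nu_{W,Z}$ is natural in $W$ and $Z$, and its image is $\PHom_C(W,Z)$. If $W$ or $Z$ is projective, then it is bijective, and so $[W,Z]=[Z,W]$.
\end{lem}

\begin{proof}
The map $\nu_{W,C}\colon DW\to\Hom_C(W,C)$ is inverse to $h\mapsto\tau h$. It identifies $\nu_{W,Z}$ with the canonical map $\Hom_C(W,C)\ox_CZ\to\Hom_C(W,Z)$, for which the assertions are standard.
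\end{proof}

Let $M$ be as in Lemma \ref{lem:inv}, and put $F:=M\ox_C-$ and $G:=M^*\ox_{C'}-$. These functors are exact and preserve projective modules, and $G$ is right adjoint to $F$. Let $\varepsilon\colon FG\to1$ be the counit, and let
\[
\kappa\colon D\Hom_{C'}(FZ,W)\to D\Hom_C(Z,GW),\qquad
\kappa(\varphi)(g)=\varphi(\varepsilon_W\circ Fg)
\]
be the dual of the adjunction isomorphism.

\begin{lem}\label{lem:adj}
For each symmetrizing form $\tau$ on $C$ there are a symmetrizing form $\tau'$ on $C'$ and an isomorphism
\[
\Phi\colon\Hom_{C'}(W,FZ)\to\Hom_C(GW,Z),
\]
natural in $W$ and $Z$, with the following properties.
\begin{enumerate}
\item $\Phi\circ\nu_{W,FZ}=\nu_{GW,Z}\circ\kappa$.
\item The unit $\eta\colon1\to FG$ of the adjunction $\Phi$ satisfies $\varepsilon\eta=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with any $\tau'$. If $Z$ is projective, both norm maps in (1) are bijective, so (1) defines $\Phi$. The source and target of $\Phi$ are left exact in $Z$, and the projective modules are the injective ones. Hence $\Phi$ extends uniquely to a natural isomorphism for all $Z$. The two sides of (1) are natural transformations from a right exact functor of $Z$, and they agree on projective modules. Thus (1) holds for all $Z$.

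The natural endomorphism $\varepsilon\eta$ of the identity functor is multiplication by a central element $w$ of $C'$. Both adjunctions descend to the stable categories, where $F$ and $G$ are equivalences. So $w$ acts on every module as a stable automorphism. No simple $C'$-module is projective, and hence $w$ is a unit. Replacing $\tau'$ by $\tau'(w\,\cdot)$ replaces $\Phi$ by $\Phi\circ w$ and $\eta$ by $w^{-1}\eta$. This gives (2).
\end{proof}

\section{Connected sums along modules}

In this section $C$ is a symmetric algebra without semisimple blocks, and $\tau$ is a symmetrizing form on $C$.

\subsection{The algebra}

\begin{dfn}\label{dfn:sum}
(1) A family $X=(X_1,\dots,X_r)$ of $C$-modules is \emph{admissible} if $\PHom_C(X_i,X_j)=0$ for all $i,j$, including $i=j$. In particular, no $X_i$ has a nonzero projective summand.

(2) A \emph{core} is a nilpotent associative algebra, without identity, equipped with a nondegenerate symmetric bilinear form such that $\langle cd,e\rangle=\langle c,de\rangle$.

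(3) Let $X$ be admissible, and let $E=(E_1,\dots,E_r)$ be a family of cores. Consider the $C$-bimodules $N_i:=\End_\kk(X_i)\ox E_i$ and $N:=\Ds_iN_i$. The \emph{connected sum} $C\#_\tau(X,E)$ is the space $C\ds N$ with the following multiplication. Products with a factor in $C$ are given by the bimodule structures. We set $N_iN_j=0$ for $i\ne j$, and on $N_i$ we set
\begin{equation}\label{eq:mult}
(u\ox d)(v\ox e):=uv\ox de+\langle d,e\rangle\,\mu_{X_i}(uv).
\end{equation}
\end{dfn}

Put $A:=C\#_\tau(X,E)$.

\begin{prp}\label{prp:alg}
The space $A$ is a symmetric algebra without semisimple blocks. Moreover $\rad A=\rad C\ds N$ and $\soc C\subseteq\soc A$. In particular, restriction identifies the simple $A$-modules with the simple $C$-modules.
\end{prp}

\begin{proof}
Let $\mathfrak i$ be the sum of the images of the maps $\mu_{X_i}$. It is an ideal of $C$. By Lemma \ref{lem:norm}, admissibility says that $\mathfrak iX_j=0$ for all $j$. Thus $\mathfrak iN=N\mathfrak i=0$. Since the $\mu_{X_i}$ are bimodule maps, also $\mathfrak i^2=0$.

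The product $N\times N\to A$ is a $C$-balanced bimodule map, so associativity holds whenever one of the three factors is in $C$. Take three factors from $N_i$, $N_j$ and $N_l$. Both bracketings vanish unless $i=j=l$. In that case both bracketings of $(u\ox c)(v\ox d)(w\ox e)$ equal
\[
uvw\ox cde+\langle cd,e\rangle\,\mu_{X_i}(uvw).
\]
So $A$ is associative.

Extend $\tau$ by zero on $N$. The spaces $C,N_1,\dots,N_r$ are mutually orthogonal for the form $\tau(ab)$. On $N_i$ this form is $\tr(uv)\langle d,e\rangle$. Hence it is symmetric and nondegenerate.

The ideal $\mathfrak i\ds N$ is nilpotent because the $E_i$ are, and its quotient is $C/\mathfrak i$. This gives the formula for $\rad A$. As $X_i$ has no nonzero projective summand, $\soc C$ annihilates $X_i$. Hence $\soc C$ annihilates $N$, and $\soc C\subseteq\soc A$. Finally, a primitive idempotent $e$ of $C$ is primitive in $A$, and $Ae$ is not simple because $Ce$ is not.
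\end{proof}

The next lemma lets us recognize projective $A$-modules by counting dimensions.

\begin{lem}\label{lem:proj}
Let $R$ be a projective $C$-module.
\begin{enumerate}
\item As a $C$-module, $A\ox_CR\cong R\ds\Ds_j(X_j\ox E_j)^{[X_j,R]}$.
\item If $R$ is a $C$-submodule of an $A$-module $W$, then the induced map $A\ox_CR\to W$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $N_j\ox_CR\cong X_j\ox E_j\ox(DX_j\ox_CR)$, and the last factor has dimension $[X_j,R]$ by Lemma \ref{lem:norm}.

(2) For a primitive idempotent $e$ of $C$, the socle of $Ae$ is simple and contains the socle of $Ce$. So the two are equal. Therefore $\soc(A\ox_CR)=1\ox\soc R$, and the map is injective on this socle.
\end{proof}

\subsection{Its modules}

For a $C$-module $Z$ put
\[
L_i(Z):=D\Hom_C(Z,X_i)=DX_i\ox_CZ,\qquad H_i(Z):=\Hom_C(X_i,Z).
\]
An element $a\in L_j(X_i)=D\Hom_C(X_i,X_j)$ defines a map, natural in $Z$,
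\[
a_Z\colon H_i(Z)\to L_j(Z),\qquad a_Z(h)(g):=a(gh).
\]
We put $|a|:=a(1_{X_i})$ if $i=j$. Terms containing the factor $|a|$ are understood to be zero if $i\ne j$.

\begin{lem}\label{lem:mod}
To extend a $C$-module $Z$ to an $A$-module is the same as to give linear maps $y_i(d)\colon L_i(Z)\to H_i(Z)$, depending linearly on $d\in E_i$, such that
\begin{equation}\label{eq:mod}
y_j(e)\circ a_Z\circ y_i(d)=|a|\,\bigl(y_i(ed)+\langle e,d\rangle\,\nu_{X_i,Z}\bigr)
\end{equation}
for all $i,j$, all $a\in L_j(X_i)$, $d\in E_i$ and $e\in E_j$. A $C$-linear map $\phi$ between $A$-modules is $A$-linear if and only if $H_i(\phi)\,y_i(d)=y_i(d)\,L_i(\phi)$ for all $i$ and $d$.
\end{lem}

\begin{proof}
By the tensor-hom adjunction, $C$-linear maps $N_i\ox_CZ\to Z$ correspond to families $y_i(d)$ through the formula
\[
(x\ox f\ox d)\cdot z=\bigl(y_i(d)(f\ox z)\bigr)(x).
\]
Such maps make $Z$ an $A$-module if and only if $n'(nz)=(n'n)z$ for all $n=x\ox f\ox d\in N_i$ and $n'=x'\ox f'\ox e\in N_j$.

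Put $a:=f'\ox x\in L_j(X_i)$. Then $a_Z(h)=f'\ox h(x)$, and $|a|=f'(x)$ if $i=j$. Apply the two sides of \eqref{eq:mod} to $f\ox z$ and evaluate at $x'$. The left side gives $n'(nz)$, and by \eqref{eq:mult} the right side gives $(n'n)z$. The elements $f'\ox x$ span $L_j(X_i)$, so the first assertion follows. The second is immediate from the formula for the action.
\end{proof}

\section{Extending the functor}

In this section and the next, $C$ and $C'$ are symmetric algebras without semisimple blocks, and ${}_{C'}M_C$ is stably invertible. We use $F$, $G$, $\tau$, $\tau'$ and $\Phi$ as in Lemma \ref{lem:adj}.

Let $X$ and $X'$ be admissible families over $C$ and $C'$ such that $FX_i\cong X'_i$ in the stable category. We fix decompositions
\[
GX'_i=X_i\ds Q_i,\qquad FX_i=X'_i\ds Q'_i,\qquad M^*\ox_{C'}M=C\ds P,
\]
with projective modules $Q_i$, $Q'_i$ and a projective bimodule $P$. For a family $E$ of cores, put
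\[
A:=C\#_\tau(X,E),\qquad A':=C'\#_{\tau'}(X',E).
\]
The functors $L'_i$ and $H'_i$ on $\md C'$ are defined using $X'_i$.

For a $C$-module $Z$ put $V_i=V_i(Z):=\Hom_C(Q_i,Z)$. We identify this space with $D\Hom_C(Z,Q_i)=DQ_i\ox_CZ$ by means of $\nu_{Q_i,Z}$. Then $\kappa$ and $\Phi$ give natural identifications
\begin{equation}\label{eq:ident}
L'_i(FZ)=L_i(Z)\ds V_i,\qquad H'_i(FZ)=H_i(Z)\ds V_i .
\end{equation}

\begin{lem}\label{lem:blocks}
Under \eqref{eq:ident} the following statements hold.
\begin{enumerate}
\item $\nu_{X'_i,FZ}=\nu_{X_i,Z}\ds1_{V_i}$.
\item For each $a\in L'_j(X'_i)$ there is $\bar a\in L_j(X_i)$ with $|\bar a|=|a|$ such that $a_{FZ}=\bar a_Z\ds0$ for all $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) follows from Lemma \ref{lem:adj}(1) and the naturality of the norm.

For (2), consider the linear map
\[
t\colon\Hom_C(GX'_i,GX'_j)\to\Hom_{C'}(X'_i,X'_j),\qquad
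t(s):=\varepsilon\circ Fs\circ\eta .
\]
If $s$ factors through a projective module, then so does $t(s)$, and hence $t(s)=0$ because $X'$ is admissible. Thus $t(s)$ depends only on the component $X_i\to X_j$ of $s$. Let $\bar a$ be the restriction of $a\circ t$ to $\Hom_C(X_i,X_j)$. If $i=j$, then $t(1_{X_i})=t(1_{GX'_i})=1$ by Lemma \ref{lem:adj}(2). So $|\bar a|=|a|$.

Let $h=(h_1,h_2)\colon X_i\ds Q_i\to Z$ and $g=(g_1,g_2)\colon Z\to X_j\ds Q_j$. Under the two adjunctions they correspond to $Fh\circ\eta\colon X'_i\to FZ$ and $\varepsilon\circ Fg\colon FZ\to X'_j$. We have
\[
a_{FZ}(Fh\circ\eta)(\varepsilon\circ Fg)=a(t(gh))=\bar a(g_1h_1),
\]
which is the required formula.
\end{proof}

In general $FZ$ is not an $A'$-module when $Z$ is an $A$-module. The reason is that the norm is the identity on $V_i$, while the maps $a_{FZ}$ vanish there. The second summand in the following definition compensates for this.

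\begin{dfn}\label{dfn:functor}
Let $Z$ be an $A$-module with structure maps $y_i(d)$. Define a $C'$-module
\[
F^\#Z:=FZ\ds\Ds_iX'_i\ox E_i\ox V_i .
\]
By \eqref{eq:ident} we have
\[
\begin{aligned}
L'_j(F^\#Z)&=L_j(Z)\ds V_j\ds\Ds_iL'_j(X'_i)\ox E_i\ox V_i,\\
H'_j(F^\#Z)&=H_j(Z)\ds V_j\ds\Ds_iH'_j(X'_i)\ox E_i\ox V_i .
\end{aligned}
\]
For $d\in E_j$ define $y'_j(d)\colon L'_j(F^\#Z)\to H'_j(F^\#Z)$ on the three kinds of summands by
\[
\begin{aligned}
l&\mapsto y_j(d)(l),\\
v&\mapsto 1\ox d\ox v,\\
b\ox c\ox v&\mapsto|b|\,\bigl(1\ox dc\ox v+\langle d,c\rangle\,v\bigr).
\end{aligned}
\]
Here $1$ is the identity of $X'_j$. By our convention on $|b|$, the last map is zero on the summands with $i\ne j$.
\end{dfn}

\begin{prp}\label{prp:functor}
The maps $y'_j(d)$ make $F^\#Z$ an $A'$-module. This defines an exact $\kk$-linear functor $F^\#\colon\md A\to\md A'$.
\end{prp}

\begin{proof}
Put $W:=F^\#Z$, and let $a\in L'_j(X'_i)$, $d\in E_i$ and $e\in E_j$. We check \eqref{eq:mod} on the three kinds of summands of $L'_i(W)$.

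On these summands the norm $\nu_{X'_i,W}$ is $\nu_{X_i,Z}$, the identity, and zero, respectively. The first two statements are Lemma \ref{lem:blocks}(1), and the third holds since $X'$ is admissible. By Lemma \ref{lem:blocks}(2) and naturality, $a_W$ restricts to $\bar a_Z$ on $H_i(Z)$, annihilates $V_i$, and sends $1\ox c\ox v$ to $a\ox c\ox v$.

On $L_i(Z)$, the required identity is \eqref{eq:mod} for $Z$ and $\bar a$.

For $v\in V_i$ we obtain
\[
y'_j(e)\,a_W\,y'_i(d)(v)=y'_j(e)(a\ox d\ox v)
=|a|\,\bigl(1\ox ed\ox v+\langle e,d\rangle\,v\bigr).
\]
This is the right side of \eqref{eq:mod} applied to $v$.

On $L'_i(X'_m)\ox E_m\ox V_m$ both sides vanish if $m\ne i$. If $m=i$, then
\[
\begin{aligned}
y'_j(e)\,a_W\,y'_i(d)(b\ox c\ox v)
&=|b|\;y'_j(e)(a\ox dc\ox v)\\
&=|a|\,|b|\,\bigl(1\ox edc\ox v+\langle e,dc\rangle\,v\bigr)\\
&=|a|\;y'_i(ed)(b\ox c\ox v).
\end{aligned}
\]
Since the norm vanishes on this summand, this is again the right side of \eqref{eq:mod}.

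So $W$ is an $A'$-module by Lemma \ref{lem:mod}. For an $A$-linear map $\phi$ put $F^\#\phi:=F\phi\ds\Ds_i1\ox1\ox V_i(\phi)$. This map commutes with the $y'_j(d)$ because \eqref{eq:ident} is natural. Finally, $F^\#$ is exact because $F$ and the $V_i$ are exact.
\end{proof}

Being exact, $F^\#$ is isomorphic to $M^\#\ox_A-$, where $M^\#:=F^\#(A)$ is an $A'$-$A$-bimodule that is projective as a right $A$-module.

\section{Stable equivalences of connected sums}

We show that $M^\#$ is stably invertible. By Lemma \ref{lem:proj}, we will only need to know the underlying modules over $C$ and $C'$. Put $m_i:=\dim_\kk E_i$.

\begin{lem}\label{lem:count}
For all $i,j$ and all $C$-modules $Z$ we have
\begin{enumerate}
\item $[Q'_j,X'_i]=[X_j,Q_i]$;
\item $[Q_j,Z]+[Q'_j,FZ]=[X_j,P\ox_CZ]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Adjunction gives $[X'_j\ds Q'_j,X'_i]=[X_j,X_i\ds Q_i]$. By admissibility, $[X'_j,X'_i]$ and $[X_j,X_i]$ are dimensions of stable Hom spaces, so they are equal.

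(2) Compute $[FX_j,FZ]$ in two ways. Since $G$ is right adjoint to $F$, it equals $[X_j,Z]+[X_j,P\ox_CZ]$. Since $G$ is left adjoint to $F$, it also equals
\[
[X'_j,FZ]+[Q'_j,FZ]=[X_j,Z]+[Q_j,Z]+[Q'_j,FZ].\qedhere
\]
\end{proof}

\begin{prp}\label{prp:proj}
The functor $F^\#$ preserves projective modules. Thus $M^\#$ is projective on each side.
\end{prp}

\begin{proof}
Let $R$ be a projective $C$-module, and put $\ell_j:=[X_j,R]$. By Lemma \ref{lem:proj}(1) and Definition \ref{dfn:functor}, there is an isomorphism of $C'$-modules
\[
F^\#(A\ox_CR)\cong R'\ds\Ds_i(X'_i\ox E_i)^{\ell'_i},
\]
where
\[
R':=FR\ds\Ds_j(Q'_j)^{m_j\ell_j},\qquad
\ell'_i:=\ell_i+[Q_i,R]+\sum_jm_j\ell_j\,[Q_i,X_j].
\]
The module $R'$ is projective. We have $[X'_i,FR]=[X_i\ds Q_i,R]$ by adjunction, and $[X'_i,Q'_j]=[Q_i,X_j]$ by Lemmas \ref{lem:norm} and \ref{lem:count}(1). Hence $[X'_i,R']=\ell'_i$. By Lemma \ref{lem:proj}, the map $A'\ox_{C'}R'\to F^\#(A\ox_CR)$ is injective, and its source and target have the same dimension. So it is an isomorphism. Taking $R=C$ proves the assertion.
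\end{proof}

Now apply Lemma \ref{lem:adj} and Sect.\ 3 to $M^*$ and $\tau'$ in place of $M$ and $\tau$. We obtain a symmetrizing form $\tau''$ on $C$, the algebra $A'':=C\#_{\tau''}(X,E)$, and an exact functor $G^\#\colon\md A'\to\md A''$ that preserves projective modules. The right adjoint of $G$ is $F$, so as a $C$-module
\[
G^\#W=GW\ds\Ds_jX_j\ox E_j\ox\Hom_{C'}(Q'_j,W).
\]

\begin{prp}\label{prp:comp}
The $A''$-$A$-bimodule $G^\#F^\#(A)$ is the direct sum of an invertible bimodule and a projective bimodule.
\end{prp}

\begin{proof}
Consider the projective $C$-bimodule
\[
P_1:=P\ds\Ds_iQ_i\ox E_i\ox DQ_i .
\]
For an $A$-module $Z$ we have a natural decomposition of $C$-modules
\[
GF^\#Z=Z\ds(P_1\ox_CZ)\ds\Ds_iX_i\ox E_i\ox V_i .
\]
Therefore $P_1\ox_CZ$ is a natural projective $C$-submodule of $G^\#F^\#Z$, and
\begin{equation}\label{eq:comp}
G^\#F^\#Z\cong Z\ds(P_1\ox_CZ)\ds\Ds_j(X_j\ox E_j)^{n_j}
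\end{equation}
as $C$-modules. Here, by Lemma \ref{lem:count},
\[
\begin{aligned}
n_j&=[Q_j,Z]+[Q'_j,FZ]+\sum_im_i\,[Q'_j,X'_i]\,[Q_i,Z]\\
&=[X_j,P\ox_CZ]+\sum_im_i\,[X_j,Q_i]\,[Q_i,Z]\\
&=[X_j,P_1\ox_CZ].
\end{aligned}
\]
By Lemma \ref{lem:proj}(2) we get a natural exact sequence of $A''$-modules
\begin{equation}\label{eq:seq}
0\to A''\ox_CP_1\ox_CZ\to G^\#F^\#Z\to K(Z)\to0,
\end{equation}
which defines a functor $K$.

The first two terms are exact in $Z$, and hence so is $K$. The first term is always projective, hence injective. It follows that $K$ preserves projective modules. By \eqref{eq:comp}, the value of $n_j$ and Lemma \ref{lem:proj}(1), the $C$-modules $K(Z)$ and $Z$ have the same composition factors. In particular, $K$ sends each simple $A$-module to the corresponding simple $A''$-module.

Let $e$ be a primitive idempotent of $C$. The projective module $K(Ae)$ maps onto the top of $A''e$, and it has dimension $\dim Ae=\dim A''e$. Thus $K(Ae)\cong A''e$. So $K(A)\cong A''$ as a left module, and the right action of $A$ on $K(A)$ is given by an algebra homomorphism $\alpha\colon A\to A''$.

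Since $K$ is exact and annihilates no simple module, $K(A)$ is a projective generator as a right $A$-module. Hence $\alpha$ is injective, and it is bijective because $\dim A=\dim A''$. So $K(A)$ is an invertible bimodule.

Finally, take $Z=A$ in \eqref{eq:seq}. This is a sequence of bimodules whose first term $A''\ox_CP_1\ox_CA$ is a projective bimodule. It splits because $A''\ox A^{\mathrm{op}}$ is self-injective.
\end{proof}

\begin{thm}\label{thm:main}
Let $C$ and $C'$ be symmetric algebras without semisimple blocks, and let $X$ and $X'$ be admissible families over them. Suppose that ${}_{C'}M_C$ belongs to a pair inducing a stable equivalence of Morita type, and that $M\ox_CX_i$ is stably isomorphic to $X'_i$ for all $i$. Then for each symmetrizing form $\tau$ on $C$ there is a symmetrizing form $\tau'$ on $C'$ such that, for every family $E$ of cores, $M^\#$ and its dual induce a stable equivalence of Morita type between
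\[
C\#_\tau(X,E)\qquad\text{and}\qquad C'\#_{\tau'}(X',E).
\]
\end{thm}

\begin{proof}
Take $\tau'$ from Lemma \ref{lem:adj}, and put $U:=G^\#(A')$. The bimodules $M^\#$ and $U$ are projective on each side by Proposition \ref{prp:proj}. By Proposition \ref{prp:comp}, $U\ox_{A'}M^\#$ is stably invertible.

Apply the same proposition to $M^*$ and $\tau'$. It gives a bimodule $U_1$, projective on each side, such that $U_1\ox_{A''}U$ is stably invertible. So $U$ has both a left and a right inverse in the bicategory of Sect.\ 1.1, and it is stably invertible. Hence so is $M^\#$. By Proposition \ref{prp:alg} we may apply Lemma \ref{lem:inv}, which finishes the proof.
\end{proof}

\begin{rmk}
The theorem can be combined with the covering technique of \cite{AP}. Assume that $E_i^2=0$ for all $i$. Then $A$ and $A'$ are $\mathbb Z/2$-graded, with even parts $C$ and $C'$. For a graded $A$-module $Z$, grade $F^\#Z$ by declaring $M$, $X'_i$ and $Q_i$ even and $E_i$ odd. The maps $y'_j(d)$ are odd, so $M^\#$ is a graded bimodule.

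The unit and the counit of Lemma \ref{lem:inv} for $M^\#$ preserve degrees, and the degree zero parts of their splittings are again splittings. Thus the equivalence is a graded one in the sense of \cite{AP}. By the main theorem of that paper, it induces a $\mathbb Z/2$-invariant stable equivalence of Morita type between the two smash products.
\end{rmk}

\section{Applications to trivial extensions}

Let $\La$ be any algebra, and let $C:=\La\ltimes D\La$ be its trivial extension. This is a symmetric algebra without semisimple blocks, with form $\tau(\lambda,f)=f(1)$. We regard $\La$-modules as $C$-modules annihilated by $D\La$.

\subsection{Pairs attached to an algebra}

\begin{lem}\label{lem:adm}
Every finite family of $\La$-modules is admissible over $C$.
\end{lem}

\begin{proof}
A homomorphism from a $\La$-module to $C$ has its image in the annihilator of $D\La$, which is $D\La$. Every homomorphism from $C$ to a $\La$-module vanishes on $D\La$.
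\end{proof}

From now on each $E_i$ is the core $\kk$, with zero multiplication and $\langle1,1\rangle=1$. For a $\La$-module $W$, the element $\mu_W(u)$ lies in $D\La$ and is the functional $\lambda\mapsto\tr(\lambda u)$. Changing the symmetrizing form multiplies it by a central unit of $C$, of which only the component $w\in\La$ matters.

Thus for any form, the connected sum along $\La$-modules $X_1,\dots,X_r$ is the graded algebra
\begin{equation}\label{eq:graded}
\La\ds\Ds_i\End_\kk(X_i)\ds D\La,
\end{equation}
with the three parts in degrees $0$, $1$ and $2$. The product of $u,v\in\End_\kk(X_i)$ is the functional $\lambda\mapsto\tr(w\lambda uv)$, for a central unit $w$ of $\La$. We denote this algebra by $S_w(\La;X_1,\dots,X_r)$.

\begin{cor}\label{cor:pair}
For every algebra $\La$ there is a central unit $w$ such that, for all idempotents $f_1,\dots,f_r$ of $\La$, the symmetric algebras
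\[
A=S_1(\La;\La f_1,\dots,\La f_r),\qquad
A'=S_w(\La;D(f_1\La),\dots,D(f_r\La))
\]
are stably equivalent of Morita type.
\end{cor}

\begin{proof}
The syzygy $M:=\ker(C\ox C\to C)$ of the bimodule $C$ is stably invertible, with inverse the cosyzygy of $C$. It induces the syzygy functor on the stable category of $C$. The exact sequence
\[
0\to D(f_i\La)\to Cf_i\to\La f_i\to0
\]
shows that this functor sends $\La f_i$ to $D(f_i\La)$. Now use Lemma \ref{lem:adm} and Theorem \ref{thm:main}.
\end{proof}

\subsection{Quivers, Cartan matrices and centers}

Assume that $\La$ is split and basic, with radical $J$ and primitive orthogonal idempotents $e_1,\dots,e_n$ of sum $1$. Put $S:=S_w(\La;X_1,\dots,X_r)$, and let $x_i\in\mathbb Z^n$ be the dimension vector of $X_i$, written as a column. Let $H=(\dim e_p\La e_q)_{p,q}$. The dimension vector of $\La e_q$ is the $q$th column of $H$, and that of $D(e_q\La)$ is the $q$th row.

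\begin{prp}\label{prp:inv}
The algebra $S$ is split and basic, has $\La$ as a quotient, and is indecomposable if $\La$ is. Moreover, the following statements hold.
\begin{enumerate}
\item If $\La$ is local, $r=1$ and $X_1$ is faithful, then $S$ is local and
\[
\dim\rad S/\rad^2S=\dim J/J^2+\dim(X_1/JX_1)\cdot\dim\soc X_1 .
\]
\item The Cartan matrix of $S$ is $H+H^{\mathsf T}+\sum_ix_ix_i^{\mathsf T}$.
\item If $Z(\La)=\kk$ and $\End_\La(X_i)=\kk$ for all $i$, then $\dim\rad^2Z(S)$ is the dimension of the span of the images of $x_1,\dots,x_r$ in $\kk^n$.
\end{enumerate}
\end{prp}

\begin{proof}
The first sentence and (2) are read off from \eqref{eq:graded}.

(1) Put $N:=X_1\ox DX_1$. The map $N\to D\La$, $u\mapsto(\lambda\mapsto\tr(\lambda u))$, is dual to the action of $\La$ on $X_1$. It is surjective because $X_1$ is faithful. Hence
\[
\rad^2S=J^2\ds(JN+NJ)\ds D\La .
\]
It remains to note that $N/(JN+NJ)\cong(X_1/JX_1)\ox D(\soc X_1)$.

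(3) The center $Z(S)$ is a graded subalgebra with degree zero part $\kk$. A central element of degree one commutes with $\La$, so it is a linear combination of the identity maps $1_{X_i}$. Conversely, each $1_{X_i}$ is central. Therefore $\rad^2Z(S)$ is spanned by the squares of these elements in $S$.

Up to the nonzero scalar $w$, the square of $1_{X_i}$ is the character $\lambda\mapsto\tr(\lambda\mid X_i)$. This functional vanishes on $J$, and its values at $e_1,\dots,e_n$ are the entries of $x_i$.
\end{proof}

\section{Examples}

In each example, $A$ and $A'$ are the algebras of Corollary \ref{cor:pair}. They are therefore symmetric and stably equivalent of Morita type. Examples \ref{exm:local}, \ref{exm:cartan} and \ref{exm:center} prove the three statements of the corollary in the introduction.

\subsection{Local algebras with different quivers}

\begin{exm}\label{exm:local}
For $m\ge2$ let
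\[
\La:=\kk\langle a,b\rangle/(ba,\;b^2,\;a^{m+1},\;a^mb),
\]
and take $r=1$ and $f_1=1$. A basis of $\La$ consists of $1,a,\dots,a^m$ and $b,ab,\dots,a^{m-1}b$.

The socle of the left regular module has basis $a^m,\,a^{m-1}b$. The socle of the right regular module has basis $a^m,\,b,\,ab,\dots,a^{m-1}b$. Thus the left module $\La$ has a top of dimension $1$ and a socle of dimension $2$. The left module $D\La$ has a top of dimension $m+1$ and a socle of dimension $1$. Both modules are faithful.

By Proposition \ref{prp:inv}(1), the algebras $A$ and $A'$ are local, of dimension $(2m+1)(2m+3)$, and
\[
\dim\rad A/\rad^2A=4,\qquad \dim\rad A'/\rad^2A'=m+3 .
\]
So their quivers have $4$ and $m+3$ loops. They are not derived equivalent, since derived equivalent local algebras are Morita equivalent \cite{RZ}.
\end{exm}

\subsection{Cartan forms of different parity}

A derived equivalence preserves the Euler form on the Grothendieck group of perfect complexes. Hence it preserves the Cartan matrix of a split basic algebra up to congruence over $\mathbb Z$. In particular, it preserves the property that a symmetric Cartan matrix is \emph{even}, that is, has even diagonal entries.

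\begin{exm}\label{exm:cartan}
Let $\Gamma\ne0$ be any split basic algebra, with vertices $1,\dots,n-1$. Put
\[
\La:=\begin{bmatrix}\Gamma&\Gamma/\rad\Gamma\\0&\kk[t]/(t^2)\end{bmatrix},
\]
where $t$ acts as zero on $\Gamma/\rad\Gamma$. This algebra is indecomposable and has $\Gamma$ as a quotient. Take $r=1$ and $f_1=e_n$.

The last column of $H$ is $(1,\dots,1,2)^{\mathsf T}$, and the last row is $(0,\dots,0,2)$. The diagonal entries of $H+H^{\mathsf T}$ are even. By Proposition \ref{prp:inv}(2), the Cartan matrix of $A'$ is even and that of $A$ is not. So $A$ and $A'$ are not derived equivalent, and both have $\Gamma$ as a quotient.

For $\Gamma=\kk$ the Cartan matrices of $A$ and $A'$ are
\[
\begin{bmatrix}3&3\\3&8\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}2&1\\1&8\end{bmatrix},
\]
and their dimensions are $17$ and $12$.
\end{exm}

\subsection{Non-isomorphic centers}

\begin{exm}\label{exm:center}
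Let $\La$ be the split basic algebra with $J^2=0$ and
\[
H=\begin{bmatrix}1&1&1\\1&1&0\\0&0&1\end{bmatrix}.
\]
Its quiver consists of an oriented $2$-cycle on the vertices $1,2$ and one arrow joining $1$ and $3$. It is indecomposable, and $e_p\La e_p=\kk$ for all $p$. So $Z(\La)=\kk$, and every indecomposable projective or injective $\La$-module has endomorphism algebra $\kk$.

Take $r=2$, $f_1=e_1$ and $f_2=e_2$. Then $\dim A=20$ and $\dim A'=25$. The first two columns of $H$ are both $(1,1,0)^{\mathsf T}$. The first two rows are linearly independent over every field. Proposition \ref{prp:inv}(3) gives
\[
\dim\rad^2Z(A)=1,\qquad\dim\rad^2Z(A')=2 .
\]
Hence $Z(A)\not\cong Z(A')$. Since the center is a derived invariant \cite{Ri89}, the algebras $A$ and $A'$ are not derived equivalent.
\end{exm}

\end{document}
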